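\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{hyperref}

\def\R{{\mathbb{R}}}
\def\W{{\mathbb{W}}}
\def\bB{{\mathbb{B}}}
\def\cD{{\mathscr{D}}}
\def\cF{{\mathscr{F}}}
\def\cG{{\mathscr{G}}}
\def\cH{{\mathscr{H}}}
\def\cM{{\mathscr{M}}}
\def\cS{{\mathscr{S}}}
\def\sm{\setminus}
\def\ms{\medskip}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Self-Similarity and the Rectifiability of Doubling Measures: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Azzam, David, and Toro showed that a doubling measure whose successive dilations are close, in a Dini sense for a local Wasserstein distance, has a unique flat tangent measure almost everywhere and splits into rectifiable pieces. We give a short proof that uses only textbook measure theory. Flatness comes from a commutator of two similarities, and uniqueness from one rescaling inequality.

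\ms
Nous donnons une preuve courte et \'el\'ementaire d'un th\'eor\`eme d'Azzam, David et Toro sur la rectifiabilit\'e des mesures doublantes asymptotiquement autosimilaires. La platitude des mesures tangentes r\'esulte d'un calcul de commutateur, et leur unicit\'e d'une seule in\'egalit\'e de changement d'\'echelle.

\ms
Key words/Mots cl\'es. Doubling measures, self-similarity, tangent measures, rectifiability.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}
\subsection{Statement of Results}

This paper is about doubling measures that nearly reproduce themselves under dilations centered at points of their support. In \cite{ADT1}, Azzam, David, and Toro obtained rectifiability from the Wasserstein distance between a measure and flat measures. In \cite{ADT2} they obtained it from conditions that only compare the measure with itself. Our aim is to prove the main theorem of \cite{ADT2} by a much shorter argument, which does not depend on any result of either paper.

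We need some notation. Throughout, $\mu$ is a Radon measure on $\R^n$ with support $\Sigma$, the balls $B(x,r)$ are open, and $\bB=B(0,1)$. We assume that $\mu$ is \emph{doubling}:
\begin{equation}\label{1.1}
\mu(B(x,2r))\le C_\delta\,\mu(B(x,r))\quad\text{for $x\in\Sigma$ and $r>0$.}
\end{equation}
Let $\Lip_1(\bB)$ be the class of $1$-Lipschitz functions on $\R^n$ that vanish outside $\bB$. For any two Radon measures, put
\begin{equation}\label{1.2}
\W_1(\nu,\nu')=\sup_{\psi\in\Lip_1(\bB)}\Big|\int\psi\,d\nu-\int\psi\,d\nu'\Big|.
\end{equation}
We write $G_\sharp\nu$ for the image of $\nu$ under a map $G$, and
\[
\nu^{x,r}(E)=\nu(x+rE),\qquad \mu_0^{x,r}=\frac{\mu^{x,r}}{\mu(B(x,r))}\quad(x\in\Sigma).
\]
Fix $1<\lambda_1<\lambda_2<\infty$. The self-similarity of $\mu$ at $x\in\Sigma$ and scale $r$ is measured by
\begin{align}
\alpha_\cG(x,r)&=\inf\big\{\W_1(R_\sharp\mu_0^{x,\lambda r},\mu_0^{x,r})\,;\,\lambda\in[\lambda_1,\lambda_2],\ R\in O(n)\big\},\label{1.3}\\
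\alpha_\cD(x,r)&=\inf\big\{\W_1(\mu_0^{x,\lambda r},\mu_0^{x,r})\,;\,\lambda\in[\lambda_1,\lambda_2]\big\}.\label{1.4}
\end{align}
These are the numbers of \cite{ADT2}, since the similarities of ratio $(\lambda r)^{-1}$ that send $x$ to $0$ are the maps $u\mapsto R(u-x)/(\lambda r)$. The two sets to be studied are
\begin{align}
\Sigma_1&=\Big\{x\in\Sigma\,;\,\int_0^1\alpha_\cD(x,r)\frac{dr}{r}<\infty\Big\},\label{1.5}\\
\Sigma_2&=\Big\{x\in\Sigma\,;\,\int_0^1\alpha_\cG(x,r)\log(1/r)\frac{dr}{r}<\infty\Big\}.\label{1.6}
\end{align}

A \emph{tangent measure} to $\mu$ at $x$ is a nonzero Radon measure that is a weak limit of measures $c_k\mu^{x,r_k}$, with $c_k>0$ and $r_k\to0$. They form the set $\Tan(\mu,x)$. The class $\cF$ of \emph{flat} measures consists of the measures $c\,\cH^d|_V$, where $c>0$, $0\le d\le n$, and $V$ is a vector subspace of dimension $d$.

\begin{theorem}[{\cite[Theorem 1.2]{ADT2}}]\label{t1.1}
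Let $\mu$ be a doubling measure on $\R^n$, and let $1<\lambda_1<\lambda_2<\infty$. There are subsets $\cS_0,\dots,\cS_n$ of $\Sigma$ whose union contains $\mu$-almost every point of $\Sigma_1\cup\Sigma_2$, with the following properties.
\begin{itemize}
\item $\cS_0$ is the set of atoms of $\mu$. It is at most countable, and its points are isolated in $\Sigma$.
\item If $d\ge1$ and $x\in\cS_d$, then $\Tan(\mu,x)=\{c\,\cH^d|_{V_x}\,;\,c>0\}$ for some $d$-dimensional vector subspace $V_x$.
\item If $d\ge1$ and $\varepsilon>0$, then $\cS_d$ is contained in a countable union of $d$-dimensional Lipschitz graphs with constant at most $\varepsilon$. In particular, $\cS_d$ is $d$-rectifiable.
\end{itemize}
\end{theorem}

The other theorem of \cite{ADT2} is obtained along the way. It concerns the set
\begin{equation}\label{1.7}
\Sigma_0=\Big\{x\in\Sigma\,;\,\lim_{r\to0}\fint_{B(x,r)}\fint_r^{2r}\alpha_\cG(z,t)\,dt\,d\mu(z)=0\Big\},
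\end{equation}
where $\fint$ stands for a mean value.

\begin{theorem}[{\cite[Theorem 1.3]{ADT2}}]\label{t1.2}
If $\mu$ is doubling and $x\in\Sigma_0$, then $\Tan(\mu,x)\subset\cF$.
\end{theorem}

Let us compare the argument with that of \cite{ADT2}, the only earlier proof known to us. Both show that tangent measures are self-similar about each point of their support, then that they are flat, and then that they are unique. Each of these steps is carried out differently here.

For the first step, we replace $\alpha_\cG$ at the outset by a quantity that is continuous under weak convergence (Sections \ref{S2} and \ref{S3}). Self-similarity then passes to the limit by compactness (Section \ref{S4}). This removes the covering and Borel--Cantelli argument and the quantitative choice of scales in \cite[Sections 2 and 3]{ADT2}.

For the second step, \cite[Section 4]{ADT2} proves in turn that the support of the tangent measure is convex, that it is linear, that the measure is Ahlfors regular, and that its density is constant. We observe instead that commutators of the given similarities preserve the measure exactly and converge to translations. So the measure is invariant under translation by every point of its support, and its shape and distribution are determined at once (Section \ref{S5}).

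For the third step, \cite{ADT2} treats $\Sigma_2$ by returning to the distance $\W_1$ and invoking the structure theorem \cite[Theorem 1.5]{ADT1}. We show directly that on both $\Sigma_1$ and $\Sigma_2$ the blow-ups form a Cauchy sequence (Section \ref{S6}). The logarithm in \eqref{1.6} serves only to sum the series \eqref{6.5}, and we do not decide whether it is necessary. Section \ref{S7} contains the routine passage to Lipschitz graphs.

We use the Arzel\`a--Ascoli theorem, the uniqueness of Haar measure, Kirszbraun's extension theorem, and three facts about Radon measures on $\R^n$ \cite[Chapters 1 and 2]{Ma95}. A sequence that is bounded on each ball has a weakly convergent subsequence. Under weak convergence, the mass of an open set is lower semicontinuous and the mass of a compact set is upper semicontinuous. Finally, if $g$ is a bounded Borel function, then $\fint_{B(x,r)}g\,d\mu\to g(x)$ as $r\to0$, for $\mu$-almost every $x$. The letter $C$ denotes constants that depend only on $C_\delta$, $\lambda_1$, and $\lambda_2$.

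\subsection{Acknowledgements of Earlier Work}

Besides the general plan, we take from \cite{ADT2} the use of powers of a rotation that are close to the identity, the chain of radii and the double sum of Section \ref{S6}, and the cone argument of Section \ref{S7}. Lemma \ref{t2.1} is a variant of their Lemmas 5.1 and 5.2. Comparing approximating planes at successive scales is a standard device, also present in \cite{ADT1}.

The normalization \eqref{2.1} is due to Preiss \cite{Pr}, and Section \ref{S4} is in the spirit of his theorem on translates of tangent measures \cite[Theorem 14.16]{Ma95}. The idea of recognizing a tangent measure as a Haar measure appears in Mattila \cite{Ma05}, where uniqueness of the tangent measure is a hypothesis; see Le Donne \cite{LD} for metric spaces. It is classical that commutators of homotheties are translations; see for instance \cite{AN} for the orbits of groups of homotheties.

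\section{A normalized version of the distance $\W_1$}\label{S2}

Let $\varphi(u)=\max(1-|u|,0)$. This is the largest element of $\Lip_1(\bB)$, so $|\psi|\le\varphi$ for all $\psi\in\Lip_1(\bB)$. Let $\cM$ be the class of Radon measures whose support contains $0$. For $\nu,\nu'\in\cM$, set
\begin{equation}\label{2.1}
\widehat\nu=\frac{\nu}{\int\varphi\,d\nu}\quad\text{and}\quad \W(\nu,\nu')=\W_1(\widehat\nu,\widehat{\nu'}).
\end{equation}
Then $\W$ is a pseudometric bounded by $2$, and it vanishes exactly when $\nu$ and $\nu'$ are proportional on $\bB$. It does not change if we multiply either measure by a positive constant, or apply the same element of $O(n)$ to both.

Two continuity properties will be used freely. First, if $\nu_k\to\nu$ weakly in $\cM$, then $\W(\nu_k,\nu)\to0$, because $\Lip_1(\bB)$ is compact for the uniform norm. Second, if $\nu_k\to\nu$ weakly and the similarities $G_k$ converge to a similarity $G$, then $(G_k)_\sharp\nu_k\to G_\sharp\nu$ weakly. Indeed, for $f\in C_c(\R^n)$, the functions $f\circ G_k$ are supported in a fixed ball and converge uniformly to $f\circ G$.

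The next lemma is the only estimate on these distances that we need.

\begin{lemma}\label{t2.1}
Let $x\in\Sigma$ and $r>0$, and let $\nu$ be either $\mu_0^{x,r}$ or $\widehat{\mu^{x,r}}$. Then for $\nu'\in\cM$ and $(2\lambda_2)^{-1}\le\theta\le1$,
\begin{equation}\label{2.2}
\W\big(\nu^{0,\theta},(\nu')^{0,\theta}\big)\le C\,\W_1(\nu,\nu').
\end{equation}
\end{lemma}

\begin{proof}
Given $\psi\in\Lip_1(\bB)$, let $p=\int\psi(u/\theta)\,d\nu(u)$ and $q=\int\varphi(u/\theta)\,d\nu(u)$, and define $p'$ and $q'$ likewise with $\nu'$. Both integrands belong to $\theta^{-1}\Lip_1(\bB)$, and $|p'|\le q'$ because $|\psi|\le\varphi$. Hence
\[
\Big|\frac pq-\frac{p'}{q'}\Big|=\Big|\frac{p-p'}{q}+\frac{p'}{q'}\,\frac{q'-q}{q}\Big|\le\frac{2\,\W_1(\nu,\nu')}{\theta q}.
\]
By \eqref{1.1}, $q\ge\frac12\nu(B(0,\theta/2))\ge C^{-1}\nu(\bB)\ge C^{-1}$. Taking the supremum over $\psi$ gives \eqref{2.2}.
\end{proof}

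A flat measure $L$ is proportional to each of its dilates. So the choice $\nu=\widehat{\mu^{x,r}}$, $\nu'=\widehat L$ gives
\begin{equation}\label{2.3}
\W(\mu^{x,s},L)\le C\,\W(\mu^{x,r},L)\quad\text{for $L\in\cF$ and $r/\lambda_2\le s\le r$.}
\end{equation}

We also record two standard consequences of doubling.

\begin{lemma}\label{t2.2}
Let $x\in\Sigma$ and $r_k\to0$.
\begin{enumerate}
\item[(i)] A subsequence of $\widehat{\mu^{x,r_k}}$ converges weakly to an element of $\Tan(\mu,x)$.
\item[(ii)] Suppose that $\sigma_k=c_k\mu^{x,r_k}$ converges weakly to $\sigma\ne0$. If $u_k\in\supp\sigma_k$ and $u_k\to u$, then $u\in\supp\sigma$. In particular, $\Tan(\mu,x)\subset\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\widehat{\mu^{x,r}}(B(0,M))\le2\mu(B(x,Mr))/\mu(B(x,r/2))$, which for each $M$ is bounded independently of $r$. So a subsequence converges, and $\varphi$ has integral $1$ against the limit. This proves (i).

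For (ii), choose $M$ with $\sigma(B(0,M))>0$, and let $\eta>0$. By \eqref{1.1} there is $c>0$ such that, for $k$ large,
\[
\sigma_k(\overline B(u,2\eta))\ge\sigma_k(B(u_k,\eta))\ge c\,\sigma_k(B(0,M)).
\]
In the limit, $\sigma(\overline B(u,2\eta))\ge c\,\sigma(B(0,M))>0$.
\end{proof}

\section{A continuous substitute for the numbers $\alpha_\cG$}\label{S3}

Consider the compact set of linear maps $K=\{\lambda R\,;\,\lambda\in[\lambda_1,\lambda_2],\ R\in O(n)\}$, and put
\begin{equation}\label{3.1}
A(\nu)=\min_{H\in K}\W(\nu,H_\sharp\nu)\quad\text{for }\nu\in\cM.
\end{equation}
The expression $\W(\nu,H_\sharp\nu)$ is continuous along convergent sequences of pairs $(\nu,H)$. So the minimum is attained, and $A(\nu_k)\to A(\nu)$ whenever $\nu_k\to\nu$ weakly in $\cM$. For $x\in\Sigma$, let
\begin{equation}\label{3.2}
a_\cG(x,r)=A(\mu^{x,r})=\min\big\{\W(\mu^{x,r},R_\sharp\mu^{x,r/\lambda})\,;\,\lambda R\in K\big\},
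\end{equation}
and let $a_\cD(x,r)$ be the same minimum restricted to $R=I$. The function $a_\cG$ is continuous and bounded on $\Sigma\times(0,\infty)$.

\begin{lemma}\label{t3.1}
For $x\in\Sigma$ and $0<r\le t\le2r$, we have $a_\cG(x,r)\le C\alpha_\cG(x,t)$ and $a_\cD(x,r)\le C\alpha_\cD(x,t)$.
\end{lemma}

\begin{proof}
Let $\lambda R\in K$. Apply Lemma \ref{t2.1} with $\nu=\mu_0^{x,\lambda t}$, $\nu'=R^{-1}_\sharp\mu_0^{x,t}$, and $\theta=r/(\lambda t)$. This gives
\[
\W(\mu^{x,r},R^{-1}_\sharp\mu^{x,r/\lambda})\le C\,\W_1(\nu,\nu')=C\,\W_1(R_\sharp\mu_0^{x,\lambda t},\mu_0^{x,t}).
\]
Now take the infimum over $\lambda$ and $R$, or over $\lambda$ alone with $R=I$.
\end{proof}

We shall work at the points of
\begin{equation}\label{3.3}
\Sigma_*=\Big\{x\in\Sigma\,;\,\lim_{r\to0}a^*(x,r)=0\Big\},\quad\text{where } a^*(x,r)=\fint_{B(x,r)}a_\cG(z,r)\,d\mu(z).
\end{equation}

\begin{lemma}\label{t3.2}
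The set $\Sigma_*$ contains $\Sigma_0$ and $\mu$-almost every point of $\Sigma_1\cup\Sigma_2$.
\end{lemma}

\begin{proof}
The first assertion follows by averaging Lemma \ref{t3.1}. For the second, let $g_m(z)=\sup_{0<r<1/m}a_\cG(z,r)$ for integers $m\ge1$. These functions are bounded and lower semicontinuous on $\Sigma$. They tend to $0$ on $\Sigma_1\cup\Sigma_2$, because $a_\cG(z,r)\le C\int_r^{2r}\alpha_\cG(z,t)\,dt/t$ and $\alpha_\cG\le\alpha_\cD$. By the differentiation theorem, $\mu$-almost every $x$ satisfies
\[
\limsup_{r\to0}a^*(x,r)\le\lim_{r\to0}\fint_{B(x,r)}g_m\,d\mu=g_m(x)\quad\text{for all }m.
\]
It remains to let $m\to\infty$.
\end{proof}

\section{Blow-ups are self-similar about each of their points}\label{S4}

Say that $\sigma$ is \emph{self-similar about $y$} if some similarity of ratio less than $1$ fixes $y$ and maps $\sigma$ to a positive multiple of $\sigma$.

\begin{lemma}\label{t4.1}
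If $x\in\Sigma_*$ and $\sigma\in\Tan(\mu,x)$, then $\sigma$ is self-similar about every $y\in\supp\sigma$.
\end{lemma}

\begin{proof}
Write $\sigma$ as the weak limit of $\sigma_k=c_k\mu^{x,r_k}$, and fix an integer $M>|y|$. Since $\sigma_k^{u,M}=c_k\mu^{x+r_ku,Mr_k}$, a change of variables gives
\[
\fint_{B(0,M)}A(\sigma_k^{u,M})\,d\sigma_k(u)=a^*(x,Mr_k)\longrightarrow0.
\]
The masses $\sigma_k(B(0,M))$ are bounded. If $U\subset B(0,M)$ is an open ball centered at $y$, then $\liminf_k\sigma_k(U)\ge\sigma(U)>0$. Hence the infimum of $A(\sigma_k^{u,M})$ over $u\in U\cap\supp\sigma_k$ tends to $0$. Shrinking $U$, we find along a subsequence points $u_k\in\supp\sigma_k$ such that $u_k\to y$ and $A(\sigma_k^{u_k,M})\to0$. By the continuity of $A$,
\[
A(\sigma^{y,M})=0.
\]

Put $\tau=\sigma^{y,1}\in\cM$. Linear maps commute with dilations, so the last identity provides $H_M\in K$ and $\gamma_M>0$ such that
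\begin{equation}\label{4.1}
(H_M)_\sharp\tau=\gamma_M\,\tau\quad\text{on }B(0,M).
\end{equation}
Let $M\to\infty$ along a sequence for which $H_M$ converges to some $H\in K$. Testing \eqref{4.1} with $\varphi$ shows that $\gamma_M$ tends to $\gamma=\int\varphi\circ H\,d\tau\big/\int\varphi\,d\tau>0$. Thus $H_\sharp\tau=\gamma\tau$ on all of $\R^n$, and $u\mapsto y+H^{-1}(u-y)$ is the required similarity.
\end{proof}

\section{Self-similarity forces translation invariance}\label{S5}

The doubling condition plays no role in this section.

\begin{lemma}\label{t5.1}
If $\sigma\in\cM$ is self-similar about every point of $\Xi=\supp\sigma$, then $\sigma\in\cF$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of similarities $g$ such that $g_\sharp\sigma=c(g)\sigma$ for some $c(g)>0$. Since $c(gg')=c(g)c(g')$, every commutator of elements of $\Gamma$ preserves $\sigma$ exactly.

For $y\in\Xi$, let $h_y\in\Gamma$ be a contraction that fixes $y$. Write $h=h_0=\rho R$, with $0<\rho<1$ and $R\in O(n)$. There is an infinite set $N$ of positive integers along which $R^m\to I$. Indeed, by compactness we can choose a convergent sequence $R^{m_i}$ with $m_{i+1}-m_i\to\infty$, and take these differences.

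Let $g(u)=Su+v$ belong to $\Gamma$, with $S$ linear. Then
\begin{equation}\label{5.1}
g\,h^m g^{-1}h^{-m}(u)=SR^mS^{-1}R^{-m}u-\rho^mSR^mS^{-1}v+v,
\end{equation}
and this tends to $u+v$ as $m\to\infty$ in $N$. Therefore $\sigma$ is invariant under translation by $v=g(0)$. Take $g=h_y^k$ and let $k\to\infty$. Since $h_y^k(0)\to y$, we find that
\begin{equation}\label{5.2}
\text{$\sigma$ is invariant under translation by every $y\in\Xi$.}
\end{equation}

In particular $\Xi\pm y=\Xi$ for $y\in\Xi$, so $\Xi$ is a closed additive group. Also $h(\Xi)=\Xi$. For $y\in\Xi$ and $t\in\R$, the points $\lfloor t\rho^{-m}\rfloor\,h^m(y)$ thus lie in $\Xi$, and they converge to $ty$ along $N$. So $\Xi$ is a vector subspace. By \eqref{5.2}, $\sigma$ is a Haar measure on $\Xi$, which means that it is flat.
\end{proof}

Lemmas \ref{t2.2}, \ref{t4.1}, and \ref{t5.1} show that
\begin{equation}\label{5.3}
\Tan(\mu,x)\subset\cF\quad\text{for every }x\in\Sigma_*.
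\end{equation}
Since $\Sigma_0\subset\Sigma_*$, Theorem \ref{t1.2} is proved.

\section{Convergence of the blow-ups}\label{S6}

\begin{lemma}\label{t6.1}
For each $x\in\Sigma_*\cap(\Sigma_1\cup\Sigma_2)$ there is $L\in\cF$ such that $\Tan(\mu,x)=\{cL\,;\,c>0\}$.
\end{lemma}

\begin{proof}
Let $(a,\alpha)$ stand for $(a_\cG,\alpha_\cG)$ if $x\in\Sigma_2$, and for $(a_\cD,\alpha_\cD)$ otherwise. Start from $r_0=1/8$. Given $r_j$, choose a pair $(\lambda,R)$ that attains the minimum $a(x,r_j)$, and set $r_{j+1}=r_j/\lambda$ and $R_j=R$. Write $\nu_j=\mu^{x,r_j}$. By Lemma \ref{t3.1},
\begin{equation}\label{6.1}
\varepsilon_j:=\W(\nu_j,(R_j)_\sharp\nu_{j+1})=a(x,r_j)\le C\int_{r_j}^{2r_j}\alpha(x,t)\frac{dt}{t}.
\end{equation}
The intervals $[r_j,2r_j]$ have bounded overlap, because $r_{j+1}\le r_j/\lambda_1$. We claim that
\begin{equation}\label{6.2}
\sum_{j\ge0}\W(\nu_j,\nu_{j+1})<\infty.
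\end{equation}
If $x\notin\Sigma_2$, then $x\in\Sigma_1$ and $R_j=I$, so the claim follows from \eqref{6.1} and \eqref{1.5}.

Suppose that $x\in\Sigma_2$, and let $b_j=\inf_{L\in\cF}\W(\nu_j,L)$. For each $L\in\cF$, the triangle inequality and \eqref{2.3} give $\W(\nu_j,\nu_{j+1})\le C\,\W(\nu_j,L)$. Hence
\begin{equation}\label{6.3}
\W(\nu_j,\nu_{j+1})\le Cb_j.
\end{equation}
Since $\cF$ is invariant under $O(n)$, we also have $b_j\le\varepsilon_j+b_{j+1}$. Moreover $b_j\to0$, because by Lemma \ref{t2.2}(i) and \eqref{5.3} every subsequence of $\widehat{\nu_j}$ has a further subsequence with a flat limit. Thus
\begin{equation}\label{6.4}
b_j\le\sum_{i\ge j}\varepsilon_i.
\end{equation}
For $t\le2r_i$ we have $\log(1/t)\ge\log4+i\log\lambda_1\ge C^{-1}(i+1)$. So \eqref{6.4} and \eqref{6.1} yield
\begin{equation}\label{6.5}
\sum_{j\ge0}b_j\le\sum_{i\ge0}(i+1)\varepsilon_i\le C\int_0^1\alpha_\cG(x,t)\log(1/t)\frac{dt}{t}<\infty.
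\end{equation}
Together with \eqref{6.3}, this proves \eqref{6.2}.

Let $L\in\Tan(\mu,x)\subset\cF$ be the weak limit of a subsequence of $\widehat{\nu_j}$. By \eqref{6.2} the sequence $\nu_j$ is Cauchy for $\W$, so $\W(\nu_j,L)\to0$. Applying \eqref{2.3} on each interval $[r_{j+1},r_j]$, we get $\W(\mu^{x,r},L)\to0$ as $r\to0$. Every $\sigma\in\Tan(\mu,x)$ therefore satisfies $\W(\sigma,L)=0$. Two flat measures that are proportional on $\bB$ are proportional everywhere, and the lemma follows.
\end{proof}

\section{The decomposition of $\Sigma_1\cup\Sigma_2$}\label{S7}

We can now prove Theorem \ref{t1.1}. For $x\in\Sigma_*\cap(\Sigma_1\cup\Sigma_2)$, let $V_x$ be the support of the measure $L$ of Lemma \ref{t6.1}. For $d\ge1$, let $\cS_d$ be the set of those $x$ for which $\dim V_x=d$, and let $\cS_0$ be the set of atoms of $\mu$. The statement about tangent measures then holds by definition.

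Whatever the dimension of $V_x$, for each $\eta>0$ there is $\rho>0$ such that
\begin{equation}\label{7.1}
\dist(z-x,V_x)\le\eta|z-x|\quad\text{for }z\in\Sigma\cap B(x,\rho).
\end{equation}
Otherwise there are points $z_k\to x$ in $\Sigma\sm\{x\}$ such that $(z_k-x)/|z_k-x|$ converges to some $u\notin V_x$. Lemma \ref{t2.2}, applied with $r_k=|z_k-x|$, then puts $u$ in the support of a tangent measure. This contradicts Lemma \ref{t6.1}.

If $V_x=\{0\}$, then \eqref{7.1} with $\eta=1/2$ says that $x$ is isolated in $\Sigma$, so $x\in\cS_0$. In view of Lemma \ref{t3.2}, the sets $\cS_0,\dots,\cS_n$ cover $\mu$-almost all of $\Sigma_1\cup\Sigma_2$.

Next let $x$ be any atom. If $z\in\Sigma$ and $r=|z-x|>0$, then
\[
\mu(\{x\})\le\mu(B(z,2r))\le C_\delta\,\mu(B(z,r))\le C_\delta\,\mu(B(x,2r)\sm\{x\}).
\]
The right-hand side tends to $0$ with $r$, so $r$ cannot be arbitrarily small. Thus atoms are isolated in $\Sigma$, and there are at most countably many of them.

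Finally, fix $d\ge1$ and $0<\varepsilon<1$. Let $V$ range over a countable dense set of $d$-dimensional subspaces and $j$ over the positive integers, and write $\pi_V$ for the orthogonal projection on $V$. Let $E(V,j)$ be the set of $x\in\cS_d$ such that
\[
|\pi_{V^\perp}(z-x)|\le\varepsilon\,|\pi_V(z-x)|\quad\text{for all }z\in\Sigma\cap B(x,1/j).
\]
These sets cover $\cS_d$, as one sees by using \eqref{7.1} with $\eta=\varepsilon/4$ and choosing $V$ with $\|\pi_V-\pi_{V_x}\|\le\varepsilon/4$. Cut $E(V,j)$ into countably many pieces of diameter less than $1/j$. Each piece is the graph of an $\varepsilon$-Lipschitz map from a subset of $V$ to $V^\perp$, and this map extends to $V$ with the same constant by Kirszbraun's theorem. Theorem \ref{t1.1} follows. \qed

\begin{remark}
On $\Sigma_2\cap\cS_d$, $d\ge1$, the authors of \cite{ADT2} also deduce from \cite{ADT1} that $\lim_{r\to0}r^{-d}\mu(B(x,r))$ exists in $(0,\infty)$. This is not part of Theorem \ref{t1.1}, but it too follows from \eqref{6.5}.

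In the notation of Section \ref{S6}, let $e_j=b_j+2^{-j}$, and choose $L_j\in\cF$, of dimension $d_j$, with $\W(\nu_j,L_j)\le e_j$. Put $m(r)=\int\varphi\,d\mu^{x,r}$. Testing with $\varphi(\lambda\,\cdot)$ gives
\[
\Big|\frac{m(r_j/\lambda)}{m(r_j)}-\lambda^{-d_j}\Big|\le\lambda_2e_j\quad\text{for }1\le\lambda\le\lambda_2.
\]
The quotient tends to $\lambda^{-d}$ because $\W(\nu_j,L)\to0$, so $d_j=d$ for $j$ large. Since $\sum e_j<\infty$, it follows that $r^{-d}m(r)$ has a limit in $(0,\infty)$. By Lemmas \ref{t2.2}(i) and \ref{t6.1}, $\widehat{\mu^{x,r}}\to\widehat L$ weakly. As $L(\partial\bB)=0$, the ratio $\mu(B(x,r))/m(r)$ tends to $\widehat L(\bB)\in(0,\infty)$, and the density exists.
\end{remark}

\end{document}
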